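\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\otau}{\overline\tau_h}
\newcommand{\KMS}{\mathrm{KMS}}
\newcommand{\pmat}[1]{\begin{pmatrix} #1 \end{pmatrix}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
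\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Parabolic orbits and wedge domains\\
in non-compactly causal symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M=G/H$ be the non-compactly causal symmetric space attached to an Euler
element of a semisimple Lie group $G$ with trivial center. Morinelli, Neeb and
\'Olafsson proved that the positivity domain of the modular flow on $M$ is
connected, that it equals the observer domain of a modular geodesic and the KMS
wedge domain, and that it is an equivariant fiber bundle which can be identified
with a real form of the crown of $G/K$. We give a short proof of this theorem.
The monotonicity of one Gram determinant shows that the future and the past of
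the geodesic are orbits of two opposite parabolic subgroups. The density of the
open Bruhat cell places the positivity domain in their intersection, and two
identities for $2\times2$ matrices do most of the remaining work.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

In Algebraic Quantum Field Theory, the Bisognano--Wichmann property identifies
the modular group of a wedge algebra with a one-parameter group of spacetime
symmetries. Morinelli, Neeb and \'Olafsson have developed a Lie theoretic
framework for this phenomenon, in which the generator is an Euler element and
spacetime is a causal symmetric space (\cite{NO23,MNO23,MNO24}; see \cite{Ne25}
for a survey). A wedge can then be described by the direction of the flow, by the
signals that an observer can exchange, by a KMS condition, or by polar
coordinates. The main result of \cite{MNO24} is that these descriptions agree on
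non-compactly causal spaces. The purpose of this note is to prove it by
elementary means.

We first fix the setting. Let $\g$ be a real semisimple Lie algebra with Killing
form $\kappa$, and let $h\in\g$ be an \emph{Euler element}, so that
$\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_j=\ker(\ad h-j\1)$. We assume that $h$
centralizes no simple ideal, which is automatic for simple $\g$ and $h\neq0$.
Choose a Cartan involution $\theta$ with $\theta(h)=-h$ and put
$\tau_h:=e^{\pi i\ad h}$ and $\tau:=\tau_h\theta$. The eigenspace decompositions
for $\theta$ and $\tau$ are $\g=\fk\oplus\fp=\fh\oplus\fq$, and we write
$\fq_\fk:=\fq\cap\fk$, and so on. Let
\[ G:=\Inn(\g),\qquad K:=G^\theta,\qquad H:=K^h\exp(\fh_\fp),\qquad
   M:=G/H,\qquad o:=eH. \]
The causal structure of $M$ is given by the maximal cone
\begin{equation}\label{eq:cone}
 C:=C_\fq^{\max}(h)=\{x\in\fq : \kappa(x,a.h)\geq0 \text{ for all } a\in H\},
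\end{equation}
and $M$ is ordered by $g_1.o\leq g_2.o$ if $g_1^{-1}g_2\in\exp(C)H$. The
\emph{modular flow} is $\alpha_t(m):=\exp(th).m$. We consider the following
domains.
\begin{itemize}
\item The \emph{positivity domain}, on which the flow is timelike and future
directed, is the open $G^h$-invariant set
\[ W:=W_M^+(h)=\{g.o : g^{-1}.h\in\fh+C^\circ\}. \]
\item The \emph{observer domain} of the causal geodesic $\gamma(t):=\alpha_t(o)$
is $W(\gamma):=\up\gamma(\R)\cap\down\gamma(\R)$.
\item Let $G_\C:=\Inn(\g_\C)$, and let $H_\C\subseteq G_\C^\tau$ be an open
subgroup stable under complex conjugation. It contains $H$
(Section~\ref{sec:5}), so there is a natural map
$\iota\colon M\to M_\C:=G_\C/H_\C$. With $m_K:=\exp(\frac{\pi i}2h)H_\C$, the
\emph{crown} of $G/K$ is $\Xi:=G\exp(i\Omega_\fp).m_K$, and the
\emph{KMS wedge domain} is
\[ W^{\KMS}:=\{z\in\iota(M) : \alpha_{it}(z)\in\Xi \text{ for } 0<t<\pi\}. \]
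\end{itemize}
Here $\Omega_V:=\{x\in V:\rho(\ad x)<\pi/2\}$ for a subspace $V\subseteq\g$,
where $\rho$ is the spectral radius. We write $\otau$ for the antiholomorphic
involution of $M_\C$ that extends the action of $\tau_h$ on $G.m_K\cong G/K$.
Finally, let $N^\pm:=\exp(\g_{\pm1})$ and $P^\pm:=G^hN^\pm=N^\pm G^h$.

\begin{thm}[Morinelli--Neeb--\'Olafsson]\label{thm:main}
The following assertions hold.
\begin{itemize}
\item[\rm(a)] $W=W(\gamma)=P^+.o\cap P^-.o=G^h_e\exp(\Omega_{\fq_\fk}).o$.
In particular, $W$ is connected.
\item[\rm(b)] The polar map $G^h_e\times_{K^h_e}\Omega_{\fq_\fk}\to W$,
$[g,y]\mapsto g\exp(y).o$, is a diffeomorphism. In particular, $W$ is
contractible and $G^h_e\cap H=K^h_e$.
\item[\rm(c)] $W^{\KMS}=\iota(W)$, and $\alpha_{\pi i/2}\circ\iota$ is a
$G^h_e$-equivariant diffeomorphism from $W$ onto the real form $\Xi^{\otau}$ of
the crown.
\end{itemize}
\end{thm}

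Apart from the formula with parabolic orbits, this combines Theorems 3.6, 5.7,
7.1, 8.2 and Corollary 8.4 of \cite{MNO24} (numbered as in the arXiv version).
For (c) it is assumed there that $G\cap H_\C=H$. Then $\iota$ is an embedding and
(c) reads $W^{\KMS}=W$; we do not need this assumption. The versions of (a) and
(b) for groups with center and for coverings of $M$ are in
Corollary~\ref{cor:cover}.

The proof in \cite{MNO24} first finds the component of $o$ in $W$, using the
description of a Matsuki crown in \cite[Thm.~6.7]{MNO23}. It then realizes $M$ as
a space of subsets of $G/P^-$ by means of the compression semigroup theorem
\cite[Thm.~VI.11]{HN95}, and compares this component with $W(\gamma)$ through a
convexity theorem for these subsets. Connectedness needs a further argument, with
strict contractions of a bounded symmetric domain. We know of no other proof;
\cite[App.~B]{FNO25} quotes the results from \cite{MNO24}.

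None of these tools is used below, and no component of $W$ has to be singled out.
The argument runs as follows.
\begin{itemize}
\item The inequalities in \eqref{eq:cone} say that a certain determinant
increases along causal curves in $P^-.o$. This yields $\up\gamma(\R)=P^-.o$ and
$\down\gamma(\R)=P^+.o$ (Section~\ref{sec:3}).
\item Part (a) then follows from a cycle of three inclusions,
\[ W\subseteq P^+.o\cap P^-.o\subseteq G^h\exp(\Omega_{\fq_\fk}).o\subseteq W \]
(Section~\ref{sec:4}). The first one, which is the global step, comes from the
density of $P^-N^+$ in $G$.
\item The polar map of $W$ is the restriction of the polar map of $\Xi$ to a
fixed point set. This gives (b) and (c) together (Section~\ref{sec:5}).
\end{itemize}

Several ingredients are not new. Proposition~\ref{prop:future} is a form of the
inclusion of the Olshanski semigroup in $NAH$, with monotone $A$-component, known
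from \cite{FHO94} and \cite[Ch.~5]{HO97}. It amounts to one inclusion in the
compression theorem. Theorem~\ref{thm:future} is implicit, in the language of
flag manifolds, in \cite[Thm.~4.5, Lemma~5.2]{MNO24}. Lemma~\ref{lem:spec} is the
spectral theorem for positive Jordan triples (\cite{Lo77}), and
Lemma~\ref{lem:crown} is due to Akhiezer and Gindikin (\cite{AG90}). All four are
proved here directly. From \cite{NO23,MNO24} we take the ideas of computing in
commuting copies of $\fsl_2(\R)$, of locating $W^{\KMS}$ with $\otau$, and of
lifting causal curves to coverings. The auxiliary results of \cite{MNO24} that we
bypass, such as its convexity theorem and its description of all Euler elements
in $\fh+C^\circ$, are not reproved.

\medskip\noindent\textbf{Notation:}
\begin{itemize}
\item $g.x$ is the adjoint action, $G^h$ and $K^h$ are the centralizers of $h$,
and the index $e$ marks identity components.
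\item $\up X$ and $\down X$ are the sets of points above, respectively below,
some point of $X\subseteq M$. The interior of $C$ in $\fq$ is $C^\circ$.
\item $x^*:=-\theta(x)$. The form $\la x,y\ra:=\kappa(x,y^*)$ is a scalar product
on $\g$, with $(\ad x)^*=\ad(x^*)$.
\end{itemize}

\section{Euler elements and $\fsl_2$-subalgebras}\label{sec:2}

In this section we list the facts that we quote and carry out the computations in
$\fsl_2$. The first two facts are the ones needed to define $M$ as an ordered
causal space. The other two are standard structure theory
(\cite[Ch.~VI, VII]{Kn02}).
\begin{itemize}
\item[(F1)] $C$ is a pointed hyperbolic cone with $h\in C^\circ$
(\cite[\S3.5, Thm.~4.2]{MNO23}).
\item[(F2)] $\exp(C)H=H\exp(C)$ is a semigroup, so that $\leq$ is transitive
(\cite[Thm.~3.1]{La94}).
\item[(F3)] $K$ is connected, and $(p,k)\mapsto\exp(p)k$ defines diffeomorphisms
$\fp\times K\to G$ and $\fq_\fp\times K^h\to G^h$.
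\item[(F4)] $P^-N^+$ is dense in $G$ (Bruhat decomposition).
\end{itemize}

We have $\tau(x)=x^*$ on $\g_{\pm1}$ and $\tau(x)=-x^*$ on $\g_0$. Hence
\[ \fq_\fp=\fp\cap\g_0,\qquad \fq_\fk=\{u-u^*:u\in\g_1\},\qquad
   \fh_\fp=\{u+u^*:u\in\g_1\}. \]
If $(v_i)$ is an orthonormal basis of $\g_{-1}$, then $(v_i^*)$ is one of $\g_1$,
and the invariance of $\kappa$ gives
\begin{equation}\label{eq:trace}
 \kappa(z,h)=\tr(\ad z\ad h)=2\sum_i\la[z,v_i^*],v_i^*\ra
 =-2\sum_i\la[z,v_i],v_i\ra\qquad(z\in\g).
\end{equation}

\begin{defn}
Let $e_1,\dots,e_n\in\g_1$ be non-zero, and put $f_j:=e_j^*$ and
$h_j:=\frac12[e_j,f_j]\in\fq_\fp$. We call $(e_j)$ a \emph{frame} if
$[h_j,e_j]=e_j$ for all $j$ and $[e_j,f_k]=0$ for $j\neq k$. The empty frame is
allowed.
\end{defn}

\begin{lem}[Spectral decomposition]\label{lem:spec}
Every $u\in\g_1$ can be written as $\sum_j\lambda_je_j$ with a frame $(e_j)$ and
$\lambda_j>0$.
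\end{lem}

A proof is included in Appendix~\ref{app:a}. For a frame, we put
\[ y_j:=\tfrac12(e_j-f_j)\in\fq_\fk,\qquad
   w_j:=\tfrac12(e_j+f_j)=[h,y_j]\in\fh_\fp,\qquad h_0:=h-\sum_{j\geq1}h_j. \]
The triples $(h_j,y_j,w_j)$ span commuting copies of $\fsl_2(\R)$, all of which
commute with $h_0$. In each of them we identify
\[ h_j=\tfrac12\pmat{1&0\\0&-1},\qquad y_j=\tfrac12\pmat{0&1\\-1&0},\qquad
   w_j=\tfrac12\pmat{0&1\\1&0}, \]
and this identification integrates to a homomorphism $\SL_2(\C)\to G_\C$. By
Lemma~\ref{lem:spec}, each element of $\fq_\fk$ has the form $y=\sum t_jy_j$ for
some frame, and each element of $\fh_\fp$ has the form $w=\sum t_jw_j$ for some
frame. Computing in each copy, we find
\begin{align}
 e^{\ad y}h&=h_0+\sum_{j\geq1}\big(\cos(t_j)h_j-\sin(t_j)w_j\big),\label{eq:rot}\\
 e^{\ad w}h&=h_0+\sum_{j\geq1}\big(\cosh(t_j)h_j-\sinh(t_j)y_j\big).\label{eq:boost}
\end{align}

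\begin{lem}\label{lem:rho}
For a frame and real numbers $t_0,\dots,t_n$, we have
\[ \rho\Big(\ad\sum_{j\geq0}t_jh_j\Big)\leq\max_{j\geq0}|t_j|
 \qquad\text{and}\qquad
 \rho\Big(\ad\sum_{j\geq1}t_jy_j\Big)=\max_{j\geq1}|t_j|. \]
\end{lem}

\begin{proof}
On $\fp$, the function $\rho\circ\ad$ is an operator norm. By \eqref{eq:rot} with
angles $0$ and $\pi$, every sum $\pm h_0\pm\dots\pm h_n$ is conjugate to $\pm h$,
so it has norm $1$. The inequality follows by convexity. For $t_0=0$, the
eigenvectors $e_j$ show that $\sum t_jh_j$ has norm exactly $\max|t_j|$, and
$\sum t_jy_j$ is conjugate to $i\sum t_jh_j$ under $G_\C$.
\end{proof}

\begin{lem}\label{lem:sl2}
Let $|s|,|t|<\pi/2$ and $j\geq1$.
\begin{itemize}
\item[\rm(a)] $\exp(\sin(t)e_j)\in\exp(\R h_j)\exp(ty_j)\exp(\R w_j)$.
\item[\rm(b)] $\exp(ish_j)\exp(itw_j)\in\exp(\R y_j)\exp(irh_j)\exp(\R y_j)$ for
some $r\in[0,\pi/2)$.
\end{itemize}
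\end{lem}

\begin{proof}
(a) With $a=\cos\frac t2$, $b=\sin\frac t2$ and
$\lambda=\sqrt{\cos t}=\sqrt{a^2-b^2}$, we have
\[ \pmat{1&\sin t\\0&1}=\pmat{\lambda&0\\0&\lambda^{-1}}\pmat{a&b\\-b&a}
   \pmat{a/\lambda&b/\lambda\\b/\lambda&a/\lambda}. \]

(b) The matrix $A=\exp(ish_j)\exp(itw_j)\in\SU_2(\C)$ satisfies
\[ AA^\top=\pmat{e^{is}\cos t&i\sin t\\ i\sin t&e^{-is}\cos t}. \]
The real part is $\cos s\cos t\cdot\1$ and the imaginary part is symmetric of
trace zero. So $AA^\top=k\diag(e^{ir},e^{-ir})k^\top$ with $k\in\SO_2(\R)$ and
$r=\arccos(\cos s\cos t)<\pi/2$. Then $\exp(-irh_j)k^{-1}A$ is both unitary and
orthogonal, and hence lies in $\SO_2(\R)=\exp(\R y_j)$.
\end{proof}

\section{The future and the past of the modular geodesic}\label{sec:3}

In this section we identify $\up\gamma(\R)$ and $\down\gamma(\R)$. Replacing $h$
by $-h$ preserves $\tau$, $H$, $W$ and $\gamma(\R)$, reverses the order, and
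exchanges $P^+$ with $P^-$. It therefore suffices to treat the future.

With an orthonormal basis $(v_i)$ of $\g_{-1}$, define
\[ F\colon G\to\R,\qquad
   F(g):=\det\big(\kappa(g^{-1}.v_i,\ \tau(g^{-1}.v_j))\big)_{i,j}. \]

\begin{lem}\label{lem:F}
The function $F$ has the following properties.
\begin{itemize}
\item[\rm(a)] $F>0$ on $P^-H$.
\item[\rm(b)] If $F(g)\neq0$, then $g^{-1}.\g_{-1}\cap\fq=\{0\}$, and $P^-gH$ is
open in $G$.
\item[\rm(c)] $\frac{d}{dt}\big|_{t=0}F(g\exp tx)\geq0$ for $g\in P^-H$ and
$x\in\fh+C$.
\end{itemize}
\end{lem}

\begin{proof}
(a) At $g=e$ the matrix is $(\la v_i,v_j\ra)=\1$. Since $P^-$ preserves $\g_{-1}$
and $H$ commutes with $\tau$, we have
\begin{equation}\label{eq:cov}
 F(bga)=\det(b|_{\g_{-1}})^{-2}F(g)\qquad(b\in P^-,\ g\in G,\ a\in H).
\end{equation}

(b) The space $V:=g^{-1}.\g_{-1}$ is isotropic for $\kappa$. A vector in
$V\cap\fq$ thus lies in the radical of the form $\kappa(\cdot,\tau\,\cdot)$ on
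$V$, and this radical is zero if $F(g)\ne0$. Now $V\cap\fq$ is the
$\kappa$-orthogonal space of $g^{-1}.(\g_0+\g_{-1})+\fh$. So this sum is $\g$,
and the double coset is open.

(c) By \eqref{eq:trace}, $dF(e)z=-2\sum_i\la[z,v_i],v_i\ra=\kappa(z,h)$. For
$g=ba\in P^-H$, \eqref{eq:cov} gives $F(g\exp tx)=F(g)F(\exp(t\,a.x))$. The
derivative at $0$ is therefore $F(g)\kappa(x,a^{-1}.h)$. It is non-negative by
\eqref{eq:cone} and $\kappa(\fh,\fq)=\{0\}$.
\end{proof}

\begin{prop}\label{prop:future}
We have $P^-H\exp(\fh+C)\subseteq P^-H$. In particular, $\up(P^-.o)=P^-.o$.
\end{prop}

\begin{proof}
Let $g\in P^-H$, $x\in\fh+C$ and $g_t:=g\exp(tx)$. Suppose that $g_t$ leaves the
open set $P^-H$ for some $t>0$, and let $s>0$ be the first such time. By
Lemma~\ref{lem:F}, $F(g_t)$ is non-decreasing on $[0,s)$, so
$F(g_s)\geq F(g)>0$ and $P^-g_sH$ is open. This double coset then contains some
$g_t$ with $0\le t<s$. Hence it equals $P^-H$, a contradiction.
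\end{proof}

The map $\fq\to M$, $x\mapsto\exp(x).o$, is a local diffeomorphism at $0$, and
$h\in C^\circ$. Therefore
\begin{equation}\label{eq:int}
 o\in\Int\big(\up\gamma(-\varepsilon)\big)\quad\text{and}\quad
 \gamma(-\varepsilon)\in\Int(\down o)\qquad\text{for all small }\varepsilon>0.
\end{equation}

\begin{thm}\label{thm:future}
We have $\up\gamma(\R)=P^-.o$ and $\down\gamma(\R)=P^+.o$. Hence
$W(\gamma)=P^+.o\cap P^-.o$.
\end{thm}

\begin{proof}
As $\gamma(\R)\subseteq P^-.o$, Proposition~\ref{prop:future} gives
$\up\gamma(\R)\subseteq P^-.o$. Conversely, by (F3) and $K^h\subseteq H$, each
$m\in P^-.o$ has the form $\exp(v)\exp(p).o$ with $v\in\g_{-1}$ and
$p\in\fq_\fp$. Fix $\varepsilon$ as in \eqref{eq:int}. For large $s$ we have
$p+sh\in C$, and
\[ \alpha_s(m)=\exp(e^{-s}v)\exp(p+sh).o\ \geq\ \exp(e^{-s}v).o\ \geq\
   \gamma(-\varepsilon). \]
Thus $m\geq\gamma(-s-\varepsilon)$.
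\end{proof}

\begin{ex}
On de Sitter space $\{x\in\R^{1,d}:x_0^2-\mathbf x^2=-1\}$, take $o=\mathbf e_1$
and let $h$ generate the boost in the $x_0$-$x_1$-plane. Then
$F(g)=(x_0+x_1)^{2(d-1)}$ for $x=g.o$. The orbits $P^\mp.o$ are the halves
$\{x_1\pm x_0>0\}$, and their intersection is the wedge $\{x_1>|x_0|\}$.
\end{ex}

\section{The positivity domain}\label{sec:4}

We now prove Theorem~\ref{thm:main}(a). Since $K^h$ fixes $o$ and preserves
$\Omega_{\fq_\fk}$, (F3) implies
\begin{equation}\label{eq:comp}
 G^h\exp(\Omega_{\fq_\fk}).o=\exp(\fq_\fp)\exp(\Omega_{\fq_\fk}).o
 =G^h_e\exp(\Omega_{\fq_\fk}).o.
\end{equation}
This set is connected, because $\Omega_{\fq_\fk}$ is star-shaped. In view of
Theorem~\ref{thm:future}, only the following statement remains.

\begin{thm}\label{thm:pos}
$W=P^+.o\cap P^-.o=G^h\exp(\Omega_{\fq_\fk}).o$.
\end{thm}

\begin{proof}
Let $g.o\in W$, so that $x:=g^{-1}.h\in\fh+C$. For $u\in\g_1$ we have
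\[ \exp(e^{-t}u)g=\exp(-th)\cdot\exp(u)g\cdot\exp(tx). \]
Applying Proposition~\ref{prop:future} for $t\geq0$, we obtain the implication
\begin{equation}\label{eq:star}
 \exp(u)g\in P^-H\quad\Longrightarrow\quad
 \exp(su)g\in P^-H\ \text{ for }0<s\leq1.
\end{equation}

\noindent\textbf{Step 1:} $W\subseteq P^+.o\cap P^-.o$. Let $m=g.o\in W$. By
(F4), the open set $P^-Hg^{-1}$ meets $P^-N^+$, so $\exp(u)g\in P^-H$ for some
$u\in\g_1$. Letting $s\to0$ in \eqref{eq:star}, we see that $m$ lies in the
closure of $P^-.o$. Thus $P^-.o$ meets every non-empty open subset of $W$.

By \eqref{eq:int}, the open set $W\cap\Int(\down m)$ contains
$g.\gamma(-\varepsilon)$ for small $\varepsilon>0$. So $m$ lies above a point of
$P^-.o$, and Proposition~\ref{prop:future} gives $m\in P^-.o$. Replacing $h$ by
$-h$ gives $m\in P^+.o$.

\smallskip\noindent\textbf{Step 2:}
$P^+.o\cap P^-.o\subseteq G^h\exp(\Omega_{\fq_\fk}).o$. Both sides are
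$G^h$-invariant, so it suffices to consider a point $\exp(u).o\in P^-.o$ with
$u=\sum\lambda_je_j\in\g_1$ as in Lemma~\ref{lem:spec}. Suppose that
$\lambda_j\geq1$ for some $j$, and put $s:=1/\lambda_j$. Then $\exp(su)\in P^-H$
by \eqref{eq:star} with $g=e$. But
\[ \exp(su)^{-1}.f_j=e^{-\ad e_j}f_j=f_j-2h_j-e_j \]
is a non-zero element of $\fq$, contrary to Lemma~\ref{lem:F}(a),(b). Hence
$\lambda_j=\sin t_j$ with $0<t_j<\pi/2$ for all $j$. Lemma~\ref{lem:sl2}(a) now
gives $\exp(u)\in G^h\exp(\sum t_jy_j)H$, and $\sum t_jy_j\in\Omega_{\fq_\fk}$ by
Lemma~\ref{lem:rho}.

\smallskip\noindent\textbf{Step 3:} $G^h\exp(\Omega_{\fq_\fk}).o\subseteq W$. We
first show that $p\in\fq_\fp$ belongs to $C$ if $\ad p\geq0$ on $\g_1$. For such
a $p$ we have $\kappa(p,h)\geq0$ by \eqref{eq:trace}, and
$2\kappa(p,h_j)=\la[p,e_j],e_j\ra\geq0$ for every frame and $j\geq1$. Each
element of $H.h$ has the form \eqref{eq:boost}. As $\kappa(\fp,\fk)=\{0\}$, its
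pairing with $p$ is
\[ \kappa(p,h)+\sum_{j\geq1}(\cosh t_j-1)\kappa(p,h_j)\geq0. \]
So $p\in C$.

Now let $y=\sum t_jy_j\in\Omega_{\fq_\fk}$, so that $|t_j|<\pi/2$ by
Lemma~\ref{lem:rho}. By \eqref{eq:rot}, the $\fq$-component of $e^{-\ad y}h$ is
$h-z$, where $z:=\sum_{j\geq1}(1-\cos t_j)h_j$. Lemma~\ref{lem:rho} gives
$\mu:=\rho(\ad z)<1$. Since $\ad(\mu h-z)\geq0$ on $\g_1$, we conclude that
\[ h-z=(1-\mu)h+(\mu h-z)\in C^\circ+C\subseteq C^\circ. \]
This means that $\exp(y).o\in W$, and $W$ is $G^h$-invariant.
\end{proof}

\section{The crown and the KMS wedge domain}\label{sec:5}

In this section we prove parts (b) and (c) of Theorem~\ref{thm:main}. We extend
$\theta$ and $\tau$ complex linearly, and write $g\mapsto\overline g$ for the
conjugation of $G_\C$ with respect to $\g$. The element
$c:=\exp(\frac{\pi i}2h)$ satisfies
\[ c^2=\tau_h,\qquad \overline c=\theta c\theta=c^{-1},\qquad
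   c\tau c^{-1}=\theta. \]
The stabilizer $K_\C=cH_\C c^{-1}$ of $m_K$ is therefore open in $G_\C^\theta$,
and it contains the connected group $K$. As $K^h$ commutes with $c$, it follows
that $K^h\subseteq H_\C$, and hence that $H\subseteq H_\C$.

The involution $\otau$ is given by $\otau(gH_\C)=c^2\overline gH_\C$, or
equivalently by $\otau(g.m_K)=\tau_h\overline g\tau_h.m_K$. The first formula
shows that it fixes the image of
\[ \Phi:=\alpha_{\pi i/2}\circ\iota\colon M\to M_\C,\qquad
   \Phi(g.o)=cgH_\C=cgc^{-1}.m_K. \]

\begin{lem}\label{lem:crown}
The set $\Xi$ is open in $M_\C$, and $\Psi\colon\fp\times\Omega_\fp\to\Xi$,
$\Psi(p,x):=\exp(p)\exp(ix).m_K$, is a diffeomorphism.
\end{lem}

\begin{proof}
By (F3), we may identify $\Psi$ with the $G$-equivariant surjection
$G\times_K\Omega_\fp\to\Xi$, $[g,x]\mapsto g\exp(ix).m_K$. It is thus enough to
check regularity at the points $(0,x)$, and to show that $\Psi(p,x)=\Psi(0,x')$
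forces $p=0$ and $x=x'$.

After translation by $\exp(-ix)$ to $T_{m_K}(M_\C)\cong\fp_\C$, the differential
at $(0,x)$ is
\[ (p_1,x_1)\mapsto\cos(\ad x)p_1+i\,\frac{\sin(\ad x)}{\ad x}x_1. \]
It is invertible because $\rho(\ad x)<\pi/2$.

Suppose that $\Psi(p,x)=\Psi(0,x')$, and put $A:=\exp(2ix)$ and
$A':=\exp(2ix')$. The map $g.m_K\mapsto g\theta(g)^{-1}$ yields
$\exp(p)A\exp(p)=A'$, that is,
\[ A\cdot\big(A^{-1}\exp(p)A\big)=A'\cdot\exp(-p). \]
Each side is a unitary operator on $\g_\C$ times a positive one. Uniqueness of
the polar decomposition gives $A=A'$ and $A^{-1}.p=-p$. The spectra of $2\ad x$
and $2\ad x'$ lie in $(-\pi,\pi)$, so $x=x'$ and $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(b),(c)}]
By (F3), the polar map in (b) can be identified with
\[ \psi\colon\fq_\fp\times\Omega_{\fq_\fk}\to W,\qquad
   \psi(p,y):=\exp(p)\exp(y).o. \]
It is surjective by Theorem~\ref{thm:pos} and \eqref{eq:comp}. For $y\in\fq_\fk$
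we have $c.y=i[h,y]$. Hence $\ad h$ maps $\Omega_{\fq_\fk}$ bijectively onto
$\Omega_{\fh_\fp}$, and
\[ \Phi(\psi(p,y))=\Psi(p,[h,y]). \]
On the other hand, $\otau(\Psi(p,x))=\Psi(\tau_hp,-\tau_hx)$. By
Lemma~\ref{lem:crown}, $\Psi$ therefore restricts to a diffeomorphism
$\fq_\fp\times\Omega_{\fh_\fp}\to\Xi^{\otau}$. So $\Phi\circ\psi$ is a
diffeomorphism onto $\Xi^{\otau}$, and $(\Phi\circ\psi)^{-1}\circ\Phi|_W$ is a
smooth inverse of $\psi$. This proves (b). It also shows that
$\Phi\colon W\to\Xi^{\otau}$ is a diffeomorphism, which is equivariant because
$c$ commutes with $G^h$.

If $z\in W^{\KMS}$, then
\[ \alpha_{\pi i/2}(z)\in\Xi\cap\Phi(M)\subseteq\Xi^{\otau}
   =\alpha_{\pi i/2}(\iota(W)), \]
so $z\in\iota(W)$. Conversely, let $m=\psi(p,y)\in W$ with $y=\sum t_jy_j$, so
that $|t_j|<\pi/2$, and let $|s|<\pi/2$. Lemma~\ref{lem:sl2}(b) provides $k\in K$
and $r_j\in[0,\pi/2)$ with
\begin{align*}
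 \alpha_{i(s+\pi/2)}(\iota(m))
 &=\exp(p)\exp(ish_0)\prod_{j\geq1}\big(\exp(ish_j)\exp(it_jw_j)\big).m_K\\
 &=\exp(p)\,k\,\exp\Big(i\Big(sh_0+\sum_{j\geq1}r_jh_j\Big)\Big).m_K.
\end{align*}
By Lemma~\ref{lem:rho}, $sh_0+\sum r_jh_j\in\Omega_\fp$, so this point lies in
$\Xi$. Hence $\iota(m)\in W^{\KMS}$.
\end{proof}

\section{Coverings}\label{sec:6}

Finally, we allow a center. Let $G'$ be any connected Lie group with Lie algebra
$\g$, let $H'$ be an open subgroup of $\Ad^{-1}(H)$, and order $M':=G'/H'$ by the
semigroup $\exp(C)H'$. Every causal symmetric space with infinitesimal data
$(\g,\tau,C)$ is of this form (\cite[Cor.~4.6]{MNO23}), and $H'=\Ad^{-1}(H)$
gives $M$ itself. We mark the objects attached to $M'$ with a prime.

\begin{cor}\label{cor:cover}
Let $W'$ be the connected component of the base point in $W^+_{M'}(h)$. Then
$W'=W(\gamma')$, and the polar map
$(G')^h_e\times_{(K')^h_e}\Omega_{\fq_\fk}\to W'$ is a diffeomorphism.
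\end{cor}

\begin{proof}
The natural map $q\colon M'\to M$ is a covering with $W^+_{M'}(h)=q^{-1}(W)$.
Since $W$ is contractible, $q$ maps $W'$ diffeomorphically onto $W$. The polar
map of $M'$, defined on $\fq_\fp\times\Omega_{\fq_\fk}$, is the lift of $\psi$
through the base point. It is therefore a diffeomorphism onto $W'$.

A point lies in $W(\gamma')$ if and only if it is the middle vertex of a path
that starts and ends on $\gamma'$ and consists of two segments of the form
$t\mapsto g\exp(tx)H'$, $0\leq t\leq1$, with $x\in C$. The same holds in $M$,
where all such paths stay in $W(\gamma)=W$ by transitivity. A path of this kind
in $M'$ thus projects into $W$, and so it stays in $W'$. Conversely, a path of
this kind in $M$ lifts under $(q|_{W'})^{-1}$ to one in $M'$. Hence
$W(\gamma')=W'$.
\end{proof}

\appendix
\section{The spectral decomposition}\label{app:a}

We prove Lemma~\ref{lem:spec}. Let $U:=\ad u$ and $D:=\ad[u,u^*]=[U,U^*]$. The
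operator $D$ is symmetric and preserves $\g_1$. Write $u=\sum_{\nu\in\R}u_\nu$
with $u_\nu\in\g_1$ and $Du_\nu=\nu u_\nu$, where almost all $u_\nu$ are zero.
Then $Du_\nu^*=-\nu u_\nu^*$. The grading gives $U^3=0$ and
$[U,[U,D]]=\ad(U^3u^*)=0$, so that
\[ U^2D+UDU+DU^2=[U^3,U^*]=0\qquad\text{and}\qquad U^2D-2UDU+DU^2=0. \]
Hence $DU^2=-U^2D$, and $U^2u_\nu^*$ lies in the $\nu$-eigenspace of $D$. From
$U^2u^*=-Du$ we now get $U^2u_\nu^*=-\nu u_\nu$.

Fix $\nu$ and put $z:=[u,u_\nu^*]-[u_\nu,u^*]$. Since $\g_1$ is abelian, the
Jacobi identity gives $[z,u]=-U^2u_\nu^*-Du_\nu=0$. As $z^*=-z$, we also have
$[z,u^*]=0$, and thus $Dz=0$. For $\delta\neq0$, the component of $z$ in the
$\delta$-eigenspace of $D$ therefore vanishes:
\[ [u_{\nu+\delta},u_\nu^*]=[u_\nu,u_{\nu-\delta}^*]. \]
This holds for every $\nu$. Iterating it until the indices leave the spectrum of
$D$, we obtain $[u_\mu,u_\nu^*]=0$ for $\mu\neq\nu$.

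It follows that $d_\nu:=[u_\nu,u_\nu^*]$ satisfies
$[d_\nu,u_\nu]=Du_\nu=\nu u_\nu$. If $u_\nu\neq0$, then $d_\nu\neq0$ because
$\kappa(h,d_\nu)=\|u_\nu\|^2$, and $\nu>0$ because
$\nu\|u_\nu\|^2=\kappa([d_\nu,u_\nu],u_\nu^*)=\|d_\nu\|^2$. The elements
$\sqrt{2/\nu}\,u_\nu$ with $u_\nu\neq0$ form the required frame. \qed

\end{document}
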